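\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\rf}[2]{#1^{\overline{#2}}}
\newcommand{\e}{\mathbf{e}}
\allowdisplaybreaks

\title{Product formulas for labelled plane trees:\\ degrees and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okoth and Wagner found a product formula for the number of $k$-plane trees in which every label occurs a prescribed number of times. We show that a product formula remains when the whole joint distribution of labels and degrees is prescribed. We then allow an arbitrary symmetric rule for the labels at the two ends of an edge, and determine all rules for which the enumeration by labels has a closed form. Up to duplication of labels there are exactly four infinite families: the rule of $k$-plane trees, its bipartite version, and two families whose formulas involve half-integers. Each of them is counted by a single product. For every other rule, not even a finite sum of products is possible.
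\end{abstract}

\section{Introduction and Preliminaries}

Plane trees (rooted trees with ordered children) are counted by simple products under many different constraints. A striking example is given by the \emph{$k$-plane trees} of Gu, Prodinger and Wagner \cite{GPW}. Their vertices carry labels from $[k]=\{1,\ldots,k\}$, and labels $i$ and $j$ may be adjacent only if $i+j\le k+1$. Okoth and Wagner \cite[Theorem 1.1]{OW} proved that the number of these trees with $\ell_i$ vertices labelled $i$ and $n=\ell_1+\cdots+\ell_k>1$ vertices is
\[
\frac{1}{n-1}\prod_{r=1}^{\lceil k/2\rceil}\binom{2n-2-\sum_{j<r}(\ell_j+\ell_{k+1-j})}{\ell_r}
\prod_{r=1}^{\lfloor k/2\rfloor}\binom{\sum_{j\le r}(\ell_j+\ell_{k+1-j})-1}{\ell_{k+1-r}},
\]
and they gave similar products for a prescribed root label.

\medskip

We strengthen this result in two ways. The first is to prescribe the degrees together with the labels. We write $\chi(P)=1$ if the statement $P$ is true and $\chi(P)=0$ otherwise. Binomial coefficients are polynomials in their upper argument, and vanish if the lower argument is negative.

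\begin{thm}\label{thm:degrees}
Let $n_{i,d}$ ($i\in[k]$, $d\ge0$) be nonnegative integers with finite sum $n$. Put $\ell_i=\sum_d n_{i,d}$, $D_i=\sum_d d\,n_{i,d}$ and
\[
M_i=\sum_{j\le k+1-i}\ell_j-\sum_{j>i}D_j-\chi(i\le\lceil k/2\rceil).
\]
Suppose that $\ell_1\ge1$ and $D_1+\cdots+D_k=n-1$. The number of $k$-plane trees with root label $h$ in which, for all $i$ and $d$, exactly $n_{i,d}$ vertices have label $i$ and $d$ children is
\[
\frac{\prod_i D_i!}{\prod_{i,d}n_{i,d}!}\prod_{i=2}^k\binom{M_i-\chi(h\le i)}{D_i-\chi(h=i)}.
\]
If the root label is not prescribed, the number is
\[
\frac{\prod_i D_i!}{\prod_{i,d}n_{i,d}!}\prod_{i=2}^k\binom{M_i}{D_i}.
\]
\end{thm}

Nothing is lost by assuming $\ell_1\ge1$. If $n>1$ and the label $1$ is absent, then so is the label $k$, and lowering all labels by one gives a $(k-2)$-plane tree. For $k=1$ we recover the classical count of plane trees by degrees \cite[Theorem 5.3.10]{Stanley}. For $k=4$ the second formula reads
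\[
\frac{D_1!\,D_2!\,D_3!\,D_4!}{\prod_{i,d}n_{i,d}!}
\binom{\ell_1+\ell_2+\ell_3-D_3-D_4-1}{D_2}\binom{\ell_1+\ell_2-D_4}{D_3}\binom{\ell_1}{D_4}.
\]

Theorem~\ref{thm:degrees} is proven in Section~\ref{sec:plane}. The proof is short because it combines two known results: the generating function of Bernardi and Morales \cite{BM} for multitype Cayley trees, which extends work of Knuth \cite{Knuth}, and the factorisation of the spanning tree polynomial of a threshold graph, see Martin and Reiner \cite{MR}. The degree formulas in \cite{BM} prescribe the number of children of each type separately and contain a determinant.

\medskip

Our second and principal aim is to decide which conditions can take the place of $i+j\le k+1$. A \emph{rule} is a finite connected graph $H$ with at least one edge, where loops are allowed and count as edges. Its vertices are called labels, and $N(i)$ is the set of neighbours of $i$. Thus $i\in N(i)$ exactly when $i$ is looped. An \emph{$H$-tree} is a labelled plane tree in which adjacent vertices have labels that are adjacent in $H$. For a vector $\ell$ of positive integers, let $T_H(\ell)$ be the number of $H$-trees with $\ell_i$ vertices labelled $i$, and let $T_{H,h}(\ell)$ count those with root label $h$.

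Two labels $i\ne j$ with $N(i)=N(j)$ are \emph{twins}. Merging them only divides $T_H$ by $\binom{\ell_i+\ell_j}{\ell_i}$. It therefore suffices to consider rules without twins, which we call \emph{reduced}.

\medskip

Let $\e_j$ denote the $j$-th unit vector. A function $t$ on $\mathbb Z_{>0}^k$ is \emph{hypergeometric} if there are rational functions $\rho_1,\ldots,\rho_k$ such that $t(\ell+\e_j)=\rho_j(\ell)t(\ell)$ outside the zero set of some nonzero polynomial. We say that $t$ has a \emph{closed form} if $\ell\mapsto t(m\ell)$ is a finite sum of hypergeometric functions for some integer $m\ge1$. This is a generous multivariate version of the notion in \cite{PWZ}. It covers every sum of a fixed number of products of rational functions, exponentials and factors $\Gamma(L(\ell))^{\pm1}$, where $L$ is affine with rational coefficients.

\medskip

The following four families of reduced rules will occur.
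\begin{itemize}
\item $H_k$ ($k\ge1$) has labels $1,\ldots,k$, with $i$ adjacent to $j$ if $i+j\le k+1$.
\item $B_k$ ($k\ge1$) is bipartite with labels $1,\ldots,k$ and $1',\ldots,k'$, with $i$ adjacent to $j'$ if $i+j\le k+1$.
\item The \emph{split rules} $H_k^{=}$ and $H_k^{\ne}$ ($k\ge2$) arise from $H_k$ by replacing the label
\[
c=\lfloor k/2\rfloor+1
\]
by two labels $c',c''$, both adjacent to $1,\ldots,c-1$. In $H_k^{=}$ the new labels are looped and not adjacent to each other. In $H_k^{\ne}$ they are unlooped and adjacent to each other.
\end{itemize}

\begin{thm}\label{thm:class}
Let $H$ be a reduced rule. Then $T_H$ has a closed form if and only if $H$ is isomorphic to one of the rules $H_k$, $B_k$, $H_k^{=}$, $H_k^{\ne}$. It is hypergeometric if and only if $H$ is isomorphic to some $H_k$ or $B_k$. If $H$ is in none of the four families, then no $T_{H,h}$ has a closed form either.
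\end{thm}

The three additional families are counted by single products. To state them, we write $\rf{z}{p}=z(z+1)\cdots(z+p-1)$, $\ell!=\prod_i\ell_i!$ and
\[
\Pi(\lambda;\mu)=\prod_{i=1}^k\rf{\Big(\sum_{j\le i}\lambda_j+\sum_{j<i}\mu_j\Big)}{\mu_i}.
\]

\begin{thm}\label{thm:formulas}
Let all multiplicities be positive, and let $n$ be their sum. The number of $B_k$-trees with $\ell_i$ vertices labelled $i$ and $\ell_i'$ vertices labelled $i'$ is
\[
\frac{2n-2}{\ell!\,\ell'!}\;\Pi(\ell;\ell'_k,\ldots,\ell'_2,\ell'_1-1)\;\Pi(\ell';\ell_k,\ldots,\ell_2,\ell_1-1).
\]
For the split rules, let $c'$ and $c''$ have multiplicities $a$ and $b$, and let each $i\ne c$ have multiplicity $\ell_i$. Put $\ell_c=a+b$ and
\[
r=n-a-b,\qquad \varrho=\frac{\rf{(r/2)}{a+b}}{\rf{(r/2)}{a}\,\rf{(r/2)}{b}},\qquad
w=\begin{cases}r&k\text{ even,}\\ n&k\text{ odd.}\end{cases}
\]
The numbers of $H_k^{=}$-trees and of $H_k^{\ne}$-trees are, respectively,
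\[
\binom{a+b}{a}\frac{\rf{n}{a+b-1}}{\rf{w}{a+b-1}}\,\varrho^{-1}\,T_{H_k}(\ell)
\qquad\text{and}\qquad
\binom{a+b}{a}\frac{\rf{r}{a+b-1}}{\rf{w}{a+b-1}}\,\varrho\,T_{H_k}(\ell).
\]
\end{thm}

As an illustration, $H_2^{=}$ describes plane trees with labels $-1,0,1$ in which adjacent labels differ by at most one. If these labels occur $a,r,b$ times, the number of trees is
\[
\binom{2n-2}{r}\frac{\rf{n}{a+b-1}}{a!\,b!}\cdot\frac{\rf{(r/2)}{a}\,\rf{(r/2)}{b}}{\rf{(r/2)}{a+b}}.
\]
The rule $H_2^{\ne}$ counts pairs of disjoint independent sets of given sizes in plane trees; single independent sets were counted in \cite{KPT}. By Theorem~\ref{thm:class}, there is no closed form for the first example with four or more consecutive labels, nor for proper colourings with three or more colours.

\medskip

General labelling rules for plane trees were recently studied by Dimitrov, Fox, Hadaway, Tharp and Wagner \cite{DFHTW}. They count by the total number of vertices and ask when there is an explicit, and in particular a hypergeometric, formula \cite[Question 2]{DFHTW}. Theorem~\ref{thm:class} answers the multivariate counterpart of this question for all symmetric rules. It does not settle the univariate question, and it does not cover rules that distinguish parent from child.

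Theorem~\ref{thm:formulas} is proven in Section~\ref{sec:split} and Theorem~\ref{thm:class} in Section~\ref{sec:general}.

\section{$k$-plane trees}\label{sec:plane}

We start with an arbitrary rule $H$ on $[k]$. Define
\[
y_j=\sum_{i\in N(j)}x_i,\qquad \sigma_H(x)=\sum_S\prod_{i}x_i^{\deg_S(i)-1},\qquad
Q_\ell(x)=\sigma_H(x)\prod_j y_j^{\ell_j-1},
\]
where $S$ runs over the spanning trees of $H$. In particular, $\sigma_H=1/x_1$ if $k=1$.

Take disjoint sets $V_i$ of sizes $\ell_i\ge1$ and give the elements of $V_i$ the label $i$. Attach a variable $u_v$ to each element $v$, and put $x_i=\sum_{v\in V_i}u_v$. If the variables of forbidden pairs of types in \cite[Theorem 1]{BM} are set to zero, that theorem gives
\begin{equation}\label{eq:BM}
\sum_T\prod_v u_v^{d(v)}=x_hQ_\ell(x).
\end{equation}
Here $T$ runs over the rooted unordered trees on $\bigcup_iV_i$ that obey $H$ and have their root in $V_h$, and $d(v)$ is the number of children of $v$.

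The left side of \eqref{eq:BM} is also $x_h\sigma_G(u)$, where $G$ arises from $H$ by replacing each label $i$ by $\ell_i$ twins. Hence replacing a label $j$ by two twins, whose variables have sum $x_j$, multiplies $\sigma_H$ by $y_j$. This leads to the following factorisation, which is a special case of \cite[Theorem 4]{MR}. We include the induction because it is used again in Section~\ref{sec:split}.

\begin{pro}\label{pro:sigma}
We have $\sigma_{H_k}=y_1y_2\cdots y_k/(y_1y_c)$.
\end{pro}

\begin{proof}
This is clear for $k=1,2$. For $k\ge3$, the only neighbour of $k$ is $1$, so deleting $k$ removes a factor $x_1=y_k$. The labels $1$ and $2$ are now twins, and merging them removes a factor $y_2$. What remains is $H_{k-2}$, with neighbourhood sums $y_2,\ldots,y_{k-1}$. By induction, $\sigma_{H_k}=y_ky_2\cdot y_2\cdots y_{k-1}/(y_2y_c)$.
\end{proof}

Put $s_i=x_1+\cdots+x_i$ and $\mu_i=\ell_{k+1-i}-\chi(i=\lceil k/2\rceil)$. For $H_k$ we have $y_j=s_{k+1-j}$, and therefore
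\begin{equation}\label{eq:Q}
x_hQ_\ell=\frac{x_h}{s_k}\prod_{i=1}^k s_i^{\mu_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
We first note that \eqref{eq:BM}, with right side \eqref{eq:Q}, remains true if some $\ell_j$ with $j\ne1$ vanish. If $\ell_h=0$, both sides are zero. Otherwise start with $\ell_j=1$ and set the variable of this vertex to zero. The vertex is then forced to be a leaf and contributes a factor $y_j$. This factor contains $x_1$ as a summand, so it is nonzero and can be cancelled.

There are $\ell!/\prod n_{i,d}!$ ways to assign the prescribed numbers $d(v)$ to the vertices. For each of them, \eqref{eq:BM} shows that the number of unordered trees is
\[
\frac{\prod_iD_i!}{\prod_vd(v)!}\,[x_1^{D_1}\cdots x_k^{D_k}]\,x_hQ_\ell .
\]
Each tree can be ordered in $\prod_vd(v)!$ ways, and each $k$-plane tree is obtained $\ell!$ times. Thus the required number is $\prod D_i!/\prod n_{i,d}!$ times the coefficient above.

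By homogeneity we may put $x_1=1$ and expand in powers of $x_2,\ldots,x_k$. For every integer $p$ and $i\ge 2$,
\[
[x_i^{D}]\,s_i^{p}=\binom pD s_{i-1}^{p-D}.
\]
We apply this for $i=k,k-1,\ldots,2$, with $D=D_i-\chi(h=i)$. When $x_i$ is reached, the exponent of $s_i$ is
\[
\sum_{j\ge i}\mu_j-1-\sum_{j>i}\big(D_j-\chi(h=j)\big)=M_i-\chi(h\le i).
\]
This proves the first formula. Summing \eqref{eq:Q} over $h$ removes the factor $x_h/s_k$, and the same calculation gives the second.
\end{proof}

Summation over the degrees can be done by integration. For a positive vector $\lambda$, let
\[
\langle f\rangle_\lambda=\int_{\mathbb R_{>0}^k}f(x)\prod_i\frac{x_i^{\lambda_i-1}e^{-x_i}}{\Gamma(\lambda_i)}\,dx
\]
be the mean of $f$ for independent gamma variables with parameters $\lambda_i$. The $d$-th moment of a gamma variable with parameter $\gamma$ is $\rf{\gamma}{d}$, and parameters add when independent variables are added. Giving every $u_v$ in \eqref{eq:BM} the parameter $1$, we obtain, for every rule,
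\begin{equation}\label{eq:integral}
T_{H,h}(\ell)=\frac{1}{\ell!}\langle x_hQ_\ell\rangle_\ell .
\end{equation}

We evaluate such means by a standard property of gamma variables. Let $f$ be a homogeneous polynomial of degree $d$ in the variables $x_i$, $i\in S$, and let the polynomial $g$ depend on these variables only through their sum. Separating this sum from the proportions gives
\begin{equation}\label{eq:merge}
\langle fg\rangle_\lambda=\langle f\rangle_\lambda\,\langle g\rangle_{\lambda'},
\end{equation}
where in $\lambda'$ the sum is a single variable with parameter $d+\sum_{i\in S}\lambda_i$. Applying this to $s_1^{\mu_1},s_2^{\mu_2},\ldots$ in turn, we get, for arbitrary nonnegative integer exponents,
\begin{equation}\label{eq:chain}
\langle s_1^{\mu_1}\cdots s_k^{\mu_k}\rangle_\lambda=\Pi(\lambda;\mu).
\end{equation}

\begin{cor}\label{cor:weights}
Give a vertex with label $i$ and $d$ children the weight $\binom{\gamma_i+d-1}{d}$, and a tree the product of its vertex weights. Let $n>1$, let all $\ell_i$ be positive, and put $\lambda_i=\gamma_i\ell_i$. With $\mu$ as in \eqref{eq:Q}, the total weight of the $k$-plane trees with multiplicities $\ell$ is $\Pi(\lambda;\mu)/\ell!$. Those with root label $h$ have total weight $\lambda_h\Pi(\lambda+\e_h;\mu-\e_k)/\ell!$.
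\end{cor}

\begin{proof}
The claims are polynomial identities, so we may assume $\gamma_i>0$. Give $u_v$ the parameter $\gamma_i$ for $v\in V_i$, take means in \eqref{eq:BM}, and use \eqref{eq:Q}, \eqref{eq:chain} and $\langle x_hf\rangle_\lambda=\lambda_h\langle f\rangle_{\lambda+\e_h}$.
\end{proof}

If all $\gamma_i$ equal $1$, this is the enumeration of Okoth and Wagner in another form. If they all equal $-p$, it counts, up to the sign $(-1)^{n-1}$, the labelled trees in which the children of each vertex occupy some of $p$ ordered positions.

\section{Bipartite and split rules}\label{sec:split}

The rule $B_k$ leads to two independent copies of \eqref{eq:chain}. Each split rule leads to one additional double integral.

\begin{pro}\label{pro:double}
Let $a,b$ be positive integers, let $r>0$, and define $\varrho$ as in Theorem~\ref{thm:formulas}. If $v,x',x''$ have parameters $r,a,b$, then
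\begin{align*}
G^{=}&:=\big\langle v\,(v+x')^{a-1}(v+x'')^{b-1}\big\rangle=\rf{(r+a+b)}{a+b-1}\,\varrho^{-1},\\
G^{\ne}&:=\big\langle (v+x'+x'')(v+x'')^{a-1}(v+x')^{b-1}\big\rangle=\rf{r}{a+b-1}\,\varrho.
\end{align*}
\end{pro}

\begin{proof}
If $f$ is homogeneous of degree $a+b-1$, then
\begin{equation}\label{eq:triangle}
\langle f\rangle=\frac{\Gamma(r+2a+2b-1)}{\Gamma(r)\Gamma(a)\Gamma(b)}\iint f\,v^{r-1}(x')^{a-1}(x'')^{b-1}\,dx'\,dx'',
\end{equation}
where the integral is over the triangle $v+x'+x''=1$.

For $G^{=}$, put $t_1=x'$ and $t_2=x'+v$. We obtain Selberg's integral in two variables \cite[Theorem 8.1.1]{AAR}:
\begin{multline*}
\iint_{0<t_1<t_2<1}(t_1t_2)^{a-1}\big((1-t_1)(1-t_2)\big)^{b-1}(t_2-t_1)^r\,dt_1\,dt_2\\
=\frac{\Gamma(r)\Gamma(a)\Gamma(b)\,\Gamma(a+r/2)\Gamma(b+r/2)}{\Gamma(r+a+b)\,\Gamma(r/2)\Gamma(a+b+r/2)}.
\end{multline*}
This gives the first formula.

For $G^{\ne}$ we integrate by parts, as in Aomoto's proof of Selberg's formula \cite[Section 8.2]{AAR}. Both sides of the claim are rational in $r$, so we may assume $r>1$. Put $\xi=1-2x'$ and $\eta=1-2x''$. The integrand in \eqref{eq:triangle} is then proportional to
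\[
\omega=(1-\xi^2)^{a-1}(1-\eta^2)^{b-1}(\xi+\eta)^{r-1}\qquad(\xi<1,\ \eta<1,\ \xi+\eta>0).
\]
We have
\begin{align*}
\partial_\xi\big((1-\xi^2)(\xi+\eta)\omega\big)&=\big(r-(r+2a)\xi^2-2a\xi\eta\big)\omega,\\
\partial_\xi\big(\xi(1-\xi^2)\omega\big)-\partial_\eta\big(\xi(1-\eta^2)\omega\big)&=\big(1-(r+2a)\xi^2+(r+2b-1)\xi\eta\big)\omega.
\end{align*}
Both left sides integrate to zero, since all boundary terms vanish. Writing $\mathbb E$ for the mean with weight $\omega$, we solve the two resulting linear equations:
\[
\mathbb E(\xi\eta)=\frac{r-1}{r+2a+2b-1},\qquad
\mathbb E\Big(\frac{1-\xi^2}{4}\Big)=\frac{a(r+a+b-1)}{(r+2a)(r+2a+2b-1)}.
\]
Raising $a$ by one multiplies the integrand by $x'(1-x')=(1-\xi^2)/4$. Hence
\[
\frac{G^{\ne}(a+1,b)}{G^{\ne}(a,b)}=(r+a+b-1)\,\frac{r+2a+2b}{r+2a}.
\]
Together with $G^{\ne}(1,1)=r+2$ and the symmetry in $a$ and $b$, this proves the second formula.
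\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formulas}]
We have $\sigma_{B_k}=\prod_{j=2}^ky_jy_{j'}$, a case of the formula of Ehrenborg and van Willigenburg for Ferrers graphs \cite{EW}. Indeed, this is clear for $k=1,2$, and the induction step of Proposition~\ref{pro:sigma} can be carried out on both sides of $B_k$ at once. Thus $Q_\ell$ is the product of $s_1^{\ell'_k}\cdots s_{k-1}^{\ell'_2}s_k^{\ell'_1-1}$ and the corresponding expression for the other side. It has degree $n-2$, so by \eqref{eq:merge}, multiplying it by the sum of all variables multiplies its mean by $2n-2$. The formula for $B_k$ now follows from \eqref{eq:integral} and \eqref{eq:chain}.

\medskip

For the split rules, let $x',x''$ be the variables of $c',c''$, and put $x_c=x'+x''$ and $v=s_{c-1}$. Then
\[
\sigma_{H_k^{=}}=v\,\sigma_{H_k},\qquad \sigma_{H_k^{\ne}}=(v+x'+x'')\,\sigma_{H_k}.
\]
For $k=2$ these are the polynomials of a path and of a triangle. For $k=3$ there is an extra factor $x_1$ on both sides. For $k\ge4$ the induction step of Proposition~\ref{pro:sigma} applies unchanged.

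Consequently, after summation over the root label, the polynomial in \eqref{eq:integral} is
\[
\prod_{j>c}y_j^{\ell_j}\cdot f\cdot\prod_{j<c}y_j^{\ell_j}.
\]
Here $f=y_c^{a+b-1}$ for $H_k$, while for the split rules $f$ is the respective polynomial of Proposition~\ref{pro:double}. The first product involves only $x_1,\ldots,x_{c-1}$, and the rest depends on these variables only through $v$. Removing the first product by \eqref{eq:merge} gives $v$ the parameter $\sum_{j\ne c}\ell_j=r$.

The last product depends on $v,x',x''$ only through their sum, and $f$ has degree $a+b-1$ in all three cases. By \eqref{eq:merge}, the means for $H_k$, $H_k^{=}$ and $H_k^{\ne}$ are therefore in the proportion
\[
\langle y_c^{a+b-1}\rangle:G^{=}:G^{\ne}.
\]
We have $y_c=v$ for even $k$ and $y_c=v+x'+x''$ for odd $k$, so the first term is $\rf{w}{a+b-1}$. The factorials in \eqref{eq:integral} supply the factor $\binom{a+b}{a}$.
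\end{proof}

\begin{cor}\label{cor:closed}
The counting functions of $H_k$ and $B_k$ are hypergeometric. Those of the split rules have a closed form, but are not hypergeometric.
\end{cor}

\begin{proof}
The positive statements follow from the formulas, with $m=2$ for the split rules. If the counting function of a split rule were hypergeometric, then so would be
\[
\varrho=\frac{\Gamma(r/2)\Gamma(a+b+r/2)}{\Gamma(a+r/2)\Gamma(b+r/2)}.
\]
Raising $\ell_1$ by one raises $r$ by one. Put $(a,b)=L(a_0,b_0)$ and fix the other multiplicities, in such a way that this line is not contained in the exceptional zero set. As $L\to\infty$, the quotient $\varrho(r+1)/\varrho(r)$ is asymptotic to a positive multiple of $L^{-1/2}$. So it is not a rational function.
\end{proof}

\section{General rules}\label{sec:general}

It remains to exclude all other rules. A closed form will force certain functions of the saddle point of \eqref{eq:integral} to be rational. We show that this property passes to induced subgraphs and fails for a few small graphs.

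Let $H$ be a rule on $[k]$, and put
\[
q_j(x)=x_jy_j,\qquad F_\alpha(x)=\sum_j\alpha_j\log q_j(x)-\sum_ix_i,\qquad |\alpha|=\sum_j\alpha_j.
\]
Terms with $\alpha_j=0$ are omitted from $F_\alpha$, and inequalities between vectors are meant coordinatewise. The critical points of $F_\alpha$ satisfy
\begin{equation}\label{eq:critical}
\frac{\alpha_i}{x_i}+\sum_{j\in N(i)}\frac{\alpha_j}{y_j}=1\qquad(i\in[k]).
\end{equation}

For $\alpha>0$, the function $F_\alpha$ has a negative definite Hessian on the positive orthant, and it tends to $-\infty$ at the boundary and at infinity. So \eqref{eq:critical} has exactly one positive solution $x(\alpha)$. It maximises $F_\alpha$, and it is analytic and homogeneous of degree one in $\alpha$. By Euler's identity, its coordinates have sum $2|\alpha|$. Hence $x(\alpha)/(2|\alpha|)$ is the unique maximum point of $\prod_jq_j^{\alpha_j}$ on the simplex $\Delta=\{x\ge0:\sum_ix_i=1\}$.

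We call $H$ \emph{tame} if there is an integer $m\ge1$ such that
\[
R_j(\alpha)=q_j(x(\alpha))^m
\]
is a rational function of $\alpha$ for every $j$.

\begin{pro}\label{pro:tame}
If $T_H$ or some $T_{H,h}$ has a closed form, then $H$ is tame.
\end{pro}

\begin{proof}
We may assume $k\ge2$. Integrating over the sum of the variables in \eqref{eq:integral}, we write the counting function as
\[
\frac{(2n-2)!}{\prod_i\ell_i!\,(\ell_i-1)!}\,I(\ell),\qquad I(\ell)=\int_\Delta\tau(x)\prod_iq_i(x)^{\ell_i-1}\,dx_1\cdots dx_{k-1},
\]
with $\tau=\sigma_H$ or $\tau=x_h\sigma_H$. The prefactor is a quotient of factorials, so $J(\ell)=I(m\ell)$ is a finite sum of hypergeometric functions for some $m$.

Fix $j$, and let $E$ be the shift $\ell\mapsto\ell+\e_j$. We identify functions that agree outside the zero set of a nonzero polynomial. Consider operators $UE-V$, where $U\ne0$ and $V$ are polynomials in $\ell$. Every hypergeometric function is annihilated by one of them. Moreover, each of them maps a hypergeometric function to a rational multiple of itself, which is again hypergeometric. Removing the summands of $J$ one at a time, we obtain
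\begin{equation}\label{eq:operator}
(U_pE-V_p)\cdots(U_1E-V_1)J=0
\end{equation}
outside the zero set of a nonzero polynomial $P$.

Let $\alpha>0$ be an integer vector at which the highest homogeneous part of $P$ does not vanish. Then \eqref{eq:operator} holds at $\ell=L\alpha$ for all large integers $L$. Since $\tau$ is positive inside $\Delta$, the probability measures with density proportional to $\tau\prod_iq_i^{mL\alpha_i-1}$ converge to the point mass at $x(\alpha)/(2|\alpha|)$. Thus, for every fixed $i\ge0$,
\[
\frac{(E^iJ)(L\alpha)}{J(L\alpha)}\longrightarrow\zeta(\alpha)^i,\qquad\text{where }\zeta(\alpha)=\frac{q_j(x(\alpha))^m}{(2|\alpha|)^{2m}}.
\]
Let $\bar U_i,\bar V_i$ be the homogeneous parts of $U_i,V_i$ of degree $\delta_i=\max(\deg U_i,\deg V_i)$. Shifts do not change these parts. Dividing \eqref{eq:operator} by $L^{\delta_1+\cdots+\delta_p}J(L\alpha)$ and letting $L\to\infty$ therefore gives
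\[
\prod_{i=1}^p\big(\bar U_i(\alpha)\zeta(\alpha)-\bar V_i(\alpha)\big)=0.
\]
The rays through the admissible $\alpha$ are dense, so this holds for all $\alpha>0$. The factors are analytic, so one of them vanishes identically. As $\bar U_i$ and $\bar V_i$ are not both zero, $\zeta$ is rational.
\end{proof}

From now on $H$ is tame, and we write $R_j=f_j/g_j$ in lowest terms. The next statement is a form of the Horn uniformisation of Kapranov \cite{Kapranov}; see also Huh \cite{Huh}.

\begin{pro}\label{pro:horn}
Neither $f_j$ nor $g_j$ vanishes at a point $\alpha\ge0$ with $\alpha_j>0$.
\end{pro}

\begin{proof}
The derivative of $F_\alpha(x(\alpha))$ with respect to $\alpha_j$ is $\frac1m\log R_j$. Hence $\partial_iR_j/R_j=\partial_jR_i/R_i$ for all $i,j$.

Let $f$ be an irreducible complex polynomial that occurs in $R_1,\ldots,R_k$ with integer exponents $\kappa_1,\ldots,\kappa_k$, not all zero. Comparing poles along $f=0$, we see that $f$ divides $\kappa_j\partial_if-\kappa_i\partial_jf$. This polynomial has smaller degree than $f$, so it is zero. Thus $f$ is a polynomial in $\sum_i\kappa_i\alpha_i$. It is homogeneous because the $R_j$ are, so it is a constant multiple of this linear form.

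The $R_j$ have no zeros or poles in the positive orthant, so the nonzero $\kappa_i$ all have the same sign. If $f$ divides $f_jg_j$, then $\kappa_j\ne0$, and the claim follows.
\end{proof}

We now extend the defining identity of $R_j$ to other solutions of \eqref{eq:critical}. A graph with a loop is not bipartite.

\begin{pro}\label{pro:continue}
The identities
\begin{equation}\label{eq:identity}
g_j(\alpha)\,q_j(x)^m=f_j(\alpha)\qquad(j\in[k])
\end{equation}
hold for every real solution $(x,\alpha)$ of \eqref{eq:critical} with $x>0$. If $H$ is not bipartite, they also hold for every real solution at which all $q_i(x)$ and the Jacobian $\det(\partial q_j/\partial x_i)$ are nonzero.
\end{pro}

\begin{proof}
With $\beta_j=\alpha_j/q_j(x)$, the equations \eqref{eq:critical} become $\sum_j\beta_j\,\partial q_j/\partial x_i=1$, or equivalently
\[
\sum_{j\in N(i)}x_ix_j(\beta_i+\beta_j)=x_i\qquad(i\in[k]).
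\]
This linear system for $\beta$ has a symmetric matrix, with quadratic form
\[
\frac12\sum_i\sum_{j\in N(i)}x_ix_j(\beta_i+\beta_j)^2 .
\]

If $H$ is not bipartite, the form is positive definite for $x>0$, so the Jacobian is nonzero there. The system determines $\alpha$ as a rational function of $x$, regular wherever the Jacobian is nonzero. Now \eqref{eq:identity} holds on the nonempty open set where $x>0$ and $\alpha>0$. Hence it holds identically in $x$.

If $H$ is bipartite and $x>0$, the kernel is spanned by the vector that is $1$ on one side and $-1$ on the other. The system is solvable exactly when the $x_i$ have the same sum on both sides. So the solutions $(x,\alpha)$ with $x>0$ form an affine line bundle over a convex set, which is a connected analytic manifold. The identities hold on its nonempty open subset $\alpha>0$, and hence everywhere on it.
\end{proof}

Let $W$ be a nonempty set of labels, each of which has a neighbour in $W$, and let $\alpha\ge0$ have support $W$. As before, $F_\alpha$ has a unique maximum point $x^W(\alpha)$ among the nonnegative vectors with support $W$, and the coordinates of this point have sum $2|\alpha|$.

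\begin{pro}\label{pro:faces}
For such $W$ and $\alpha$, we have $q_j(x^W(\alpha))^m=R_j(\alpha)$ for all $j\in W$. In particular, every induced subgraph of $H$ that is a rule is tame. Moreover, for every $K\subseteq W$, the maximum of $\prod_{j\in K}q_j$ on $\Delta$ is attained at a point with support in $W$.
\end{pro}

\begin{proof}
For $t\notin W$, let $d(t)$ be the distance from $t$ to $W$ in $H$, and put $x_t=\varepsilon^{d(t)}$. Write $p_j=\alpha_j/y_j$ for $j\in W$. We regard $x_i$ ($i\in W$) and $p_t$ ($t\notin W$) as unknowns in the system
\[
\frac{\alpha_i}{x_i}+\sum_{j\in N(i)}p_j=1\quad(i\in W),\qquad
p_t=\frac{x_t}{y_t}\Big(1-\sum_{j\in N(t)}p_j\Big)\quad(t\notin W).
\]
Since $y_t$ has exact order $\varepsilon^{d(t)-1}$, the quotient $x_t/y_t$ is analytic at $\varepsilon=0$ and vanishes there.

For $\varepsilon=0$, the system has the solution $x=x^W(\alpha)$, $p_t=0$. Its Jacobian matrix at this point is block triangular. The diagonal blocks are the Hessian of $F_\alpha$ in the variables of $W$ and an identity matrix, so it is invertible. By the implicit function theorem, there is a nearby solution for small $\varepsilon>0$. Setting $\alpha_t=p_ty_t$ for $t\notin W$, we obtain a real solution of \eqref{eq:critical} with $x>0$. It satisfies \eqref{eq:identity}, whatever the signs of the $\alpha_t$. Letting $\varepsilon\to0$ and using Proposition~\ref{pro:horn} proves the first statement, and the second follows.

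For the last statement, let $\alpha^\delta=\alpha+(\delta,\ldots,\delta)$ with $\delta>0$. For every $x>0$,
\[
F_{\alpha^\delta}(x)\le\frac1m\sum_j\alpha_j^\delta\log R_j(\alpha^\delta)-2|\alpha^\delta|.
\]
The terms with $j\notin W$ are $O(\delta\log(1/\delta))$, because $R_j(\alpha^\delta)$ is a positive rational function of $\delta$. In the limit we get $F_\alpha(x)\le F_\alpha(x^W(\alpha))$. Thus, if $\Delta_W$ is the face of $\Delta$ belonging to $W$, every interior point $x$ of $\Delta$ satisfies
\[
\prod_{j\in W}q_j(x)^{\alpha_j}\le\max_{\Delta_W}\prod_{j\in W}q_j^{\alpha_j}.
\]
Choose $\alpha_j=1$ for $j\in K$. As $q_j\le1$ on $\Delta$, the right side is at most $\max_{\Delta_W}\prod_{j\in K}q_j$. Now let the other $\alpha_j$ tend to zero.
\end{proof}

\begin{cor}\label{cor:forbidden}
A tame rule has none of the following induced subgraphs:
\begin{itemize}
\item[(A)] a path $1,2,3$ in which $1$ is looped and $2$ is not, with or without a loop at $3$;
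\item[(B)] a graph on $1,2,3,4$ in which $N(1)=\{1,2,3\}$ and $N(2)=\{1,2,4\}$;
\item[(C)] a triangle without loops.
\end{itemize}
\end{cor}

\begin{proof}
By Proposition~\ref{pro:faces}, it suffices to show that these graphs are not tame. None of them is bipartite. Direct substitution shows that the following are solutions of \eqref{eq:critical} with all $q_i\ne0$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccc}
&$x$&$\alpha$&Jacobian&values\\ \hline
(A)&$(-3,6,5)$&$(2,2,0)$&$108$ or $288$&$q_1=-9$\\
(B)&$(-1,-1,3,3)$&$(1,1,0,0)$&$\equiv-1\pmod 3$&$q_1=-1$\\
(C)&$(-1,3,3)$&$(\frac16,\frac76,\frac76)$&$-36$&$q=(-6,6,6)$
\end{tabular}
\end{center}
In (B), the edges and loops within $\{3,4\}$ do not matter. Modulo $3$ we have $y_3\equiv y_4\equiv-1$, the gradients of $q_3$ and $q_4$ are $-\e_3$ and $-\e_4$, and the upper left block of the Jacobian matrix is $\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$.

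If the graph were tame, Propositions~\ref{pro:horn}--\ref{pro:faces} would give $|q_j(x)|=q_j(x^W(\alpha))$ for all $j$ in the support $W$ of $\alpha$. In (A), however, $x^W(\alpha)=(\frac{16}3,\frac83,0)$, where $q_1=\frac{128}3$. In (B), $x^W(\alpha)=(2,2,0,0)$, where $q_1=8$. In (C), the three coordinates of $x^W(\alpha)$ would have sum $5$ and satisfy $x_j(5-x_j)=6$. Each would then be at least $2$, which is impossible.
\end{proof}

We say that two labels $a,b$ \emph{cross} if $N(a)$ and $N(b)$ intersect and neither contains the other.

\begin{cor}\label{cor:cross}
A tame rule has the following properties.
\begin{itemize}
\item[(i)] Two labels that cross are either both looped and nonadjacent, or both unlooped and adjacent.
\item[(ii)] No three distinct looped and pairwise nonadjacent labels have a common neighbour.
\end{itemize}
\end{cor}

\begin{proof}
(i) Let $a,b$ cross, and choose $u\in N(a)\setminus N(b)$, $v\in N(a)\cap N(b)$ and $w\in N(b)\setminus N(a)$. Suppose that $a,b$ are adjacent and $a$ is looped. If $b$ is unlooped, then $a,b,w$ induce (A). If $b$ is looped, then $a,b,u,w$ induce (B).

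Suppose next that $a,b$ are nonadjacent and $a$ is unlooped. Put $W=\{a,b,u,w\}$, where $w=b$ is allowed. By Proposition~\ref{pro:faces}, $q_aq_b$ has a maximum point on $\Delta$ with support in $W$. At this point $y_a=x_u>0$. Moving the mass $x_u$ from $u$ to $v$ preserves $q_a$ and increases $q_b$, a contradiction.

(ii) Let $W$ consist of three such labels. On $\Delta_W$, the product $\prod_{j\in W}q_j$ is largest when all three coordinates are $\frac13$. Moving a small mass $\delta$ from each of them to the common neighbour changes each factor from $\frac19$ to $(\frac13-\delta)(\frac13+2\delta)>\frac19$. This contradicts Proposition~\ref{pro:faces}.
\end{proof}

The rest of the argument is graph theory.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Corollary~\ref{cor:closed} and Proposition~\ref{pro:tame}, it remains to show that a reduced tame rule $H$ belongs to one of the four families. Below, (A)--(C) refer to Corollary~\ref{cor:forbidden}, and (i), (ii) to Corollary~\ref{cor:cross}.

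\medskip

Suppose first that no two labels cross. Then the maximal neighbourhoods partition the set of labels. Two labels with a common neighbour lie in the same part, and hence so do any two labels joined by a walk of even length. Such labels therefore have a common neighbour, and their neighbourhoods are nested.

If $H$ is not bipartite, this applies to all pairs. We can then number the labels so that $N(1)\supsetneq\cdots\supsetneq N(k)\ne\emptyset$, which forces $|N(j)|=k+1-j$. Since adjacency is symmetric, each $N(j)$ is an initial segment of $[k]$. Thus $H=H_k$. If $H$ is bipartite, the neighbourhoods on each side form a strict chain of nonempty subsets of the other side. So the sides have equal size, and the same argument gives $H=B_{k/2}$.

\medskip

Now suppose that $a$ and $b$ cross, and let $C=N(a)\cap N(b)$. By (i), each of $N(a)$ and $N(b)$ contains exactly one of $a,b$, and $C$ contains neither.

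\medskip

\emph{Step 1: every $v\in C$ is looped and satisfies $N(v)\supseteq N(a)\cup N(b)$.} If $v$ were unlooped, then $a,v,b$ would induce (A) or (C). So $v$ is looped, and by (i) it does not cross its neighbour $a$. The sets $N(v)$ and $N(a)$ share $v$, and $N(v)$ contains both $a$ and $b$. Hence $N(v)\supseteq N(a)$, and likewise for $b$. Note that this step applies to every crossing pair.

\medskip

\emph{Step 2: $a$ and $b$ have no neighbours outside $C\cup\{a,b\}$.} Otherwise we may assume that some $u\ne a,b$ is adjacent to $a$ but not to $b$. Fix $v\in C$. By Step 1, $u$ is adjacent to $v$.

Suppose that $a,b$ are looped. Then $u$ and $b$ cross, so $u$ is looped, and $a$ and $u$ play symmetric roles. As they are not twins, we may assume that some $z$ is adjacent to $a$ but not to $u$. By Step 1, $z$ is adjacent to $v$ and does not lie in $C$, so it is not adjacent to $b$. Thus $z$ also crosses $b$ and is looped. Now $z,u,b$ contradict (ii).

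Suppose that $a,b$ are unlooped. Then $u$ is unlooped, since otherwise $u,a,b$ induce (A). Hence $a$ and $u$ cross, and $b$ and $u$ play symmetric roles. As they are not twins, we may assume that some $z$ is adjacent to $b$ but not to $u$. By Step 1, $z$ is adjacent to $v$ and does not lie in $C$, so it is not adjacent to $a$. Thus the nonadjacent labels $u$ and $z$ cross, although $u$ is unlooped. This contradicts (i).

\medskip

\emph{Step 3: if $Z$ is the set of labels outside $C\cup\{a,b\}$, then $N(z)\subseteq C$ for all $z\in Z$.} Otherwise, by Step 2 and connectedness, some $z\in Z$ has a neighbour in $C$ and a neighbour in $Z$, possibly itself. Then $z$ crosses both $a$ and $b$ and is adjacent to neither. By (i), the labels $z,a,b$ are looped and pairwise nonadjacent, contrary to (ii).

\medskip

By Step 1, the labels in $C$ are looped and pairwise adjacent. By (i), their neighbourhoods are nested, so we can call them $1,\ldots,p$ with $N(1)\supsetneq\cdots\supsetneq N(p)$. Every $z\in Z$ then has $N(z)=[i]$ for some $i\in[p]$. Since $H$ is reduced, each $i<p$ occurs exactly once, and $i=p$ occurs at most once. If $i=p$ does not occur, then $H$ is $H_{2p}^{=}$ or $H_{2p}^{\ne}$. If it does, then $H$ is $H_{2p+1}^{=}$ or $H_{2p+1}^{\ne}$.
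\end{proof}

\end{document}
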